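\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Collective intersubband absorption linewidth in quantum wells due to elastic scattering, for large depolarization shifts and nonparabolic bands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the width and shape of the collective intersubband absorption line in a weakly disordered quantum well (QW). The depolarization field is treated in time-dependent Hartree theory before the disorder average is taken. This removes two restrictions of the standard single-particle formula, which requires both the depolarization shift and the nonparabolic spread to be smaller than the linewidth.

The intersubband plasmon is damped in two ways. Decay into electron-hole pairs gives a rate $\Gamma_c$, which reduces to one angular integral for parabolic bands at zero temperature. Elastic scattering into other plasmons gives a rate $\Gamma_p$ proportional to the plasmon mass $M$. In narrow wells this second channel opens at the resonance itself and must be summed to all orders. The line is then asymmetric, with full width $2\Gamma(1+1.36\beta^2+\cdots)$, where $\Gamma=\Gamma_c+\Gamma_p/2$ and $\beta=\Gamma_p/2\Gamma$.

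For short-range scatterers in a thin well, $\Gamma_c+\Gamma_p$ equals the single-particle rate $\Gamma_0$ at any temperature, so that $\Gamma=\Gamma_0(1-M/2m_1)$, with $m_1$ the mass in the excited subband. For smooth interface roughness, $\Gamma$ grows as the square of the correlation length rather than linearly. We also obtain a sharp lower bound on the ratio of $\Gamma$ to the transport broadening, valid for every mixture of Gaussian roughness spectra.
\end{abstract}

\maketitle

\section{Introduction}

The width of the intersubband line limits the gain of quantum cascade lasers \cite{Faist} and shapes the response of quantum well (QW) infrared photodetectors \cite{Levine}. It also tests how disorder acts on a collective excitation, because the mode seen in absorption is the intersubband plasmon \cite{AFS}.

The standard calculation is that of Unuma \textit{et al.} \cite{Unuma}, based on Ando's theory \cite{Ando}. They found that interface roughness adds about ten times more to the linewidth than to the transport broadening $2\Gamma_{\rm tr}=2\hbar/\tau_{\rm tr}$, and used this to explain a wide range of data on GaAs QWs. In their method the disorder average is taken for independent electrons, and the depolarization field is attached afterwards. Near resonance, with $\hbar=1$, the response is then
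\begin{equation}
{\cal G}_{\rm av}(\nu)=\frac{\Pi_A}{1-D\Pi_A},\qquad
\Pi_A=\left\langle\frac{1}{\nu+\eta E+i\Gamma_{\rm op}(E)}\right\rangle .
\label{av}
\end{equation}
Here $\nu=\omega-E_{10}$ is the detuning from the subband separation, $D$ is the depolarization shift, and $\Gamma_{\rm op}(E)$ is the single-particle relaxation rate. The parameter $\eta=1-m_0/m_1$ measures the difference between the two subband masses, and $\langle\cdots\rangle$ averages over occupied states of kinetic energy $E$. Reference \cite{Unuma} describes this procedure as crude, and assumes $D<2\Gamma_{\rm op}(0)$ and $\eta E_F<2\Gamma_{\rm op}(0)$. Equation (\ref{av}) passes a constant $\Gamma_{\rm op}$ unchanged to the collective line, as also found with phenomenological rates \cite{Zaluzny,Nikonov}.

The single-particle problem has since been treated with nondiagonal self-energies \cite{Banit} and by exact diagonalization \cite{Ndebeka}. On the collective side, experiments point to disorder-assisted Landau damping \cite{Warburton,Luin}. Metzner and D\"ohler simulated interacting localized electrons \cite{Metzner}, and Vasko \textit{et al.} treated the limit of long-range roughness \cite{Vasko}. The closest work is that of Ullrich and Vignale \cite{UV}. They combined time-dependent density functional theory with a memory function for the disorder, and evaluated the plasmon linewidth numerically for a wide well. To our knowledge, no explicit collective counterpart of the formula of Ref.~\cite{Unuma} has been given.

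The purposes of this paper are (1) to derive that counterpart, with $D$ and $\eta E_F$ arbitrary compared with $E_F$, and (2) to find how it changes the dependence of the linewidth on temperature, roughness, and mobility. We find that Eq.~(\ref{av}) is incorrect already at leading order in the disorder, even for constant $\Gamma_{\rm op}$.

In Section II we obtain an exact identity for the response, evaluate the two damping rates, and derive the lineshape. Section III compares the results with the single-particle theory.

\section{Formulation of the problem}

\subsection{General theory of the collective lineshape}

We consider a symmetric QW with electron density $N_S$, all in the ground subband. The in-plane Hamiltonians of the two subbands are
\begin{equation}
h_n=\frac{{\bf p}^2}{2m_n}+V_n({\bf r}),\qquad n=0,1,
\end{equation}
with $0\le\eta<1$. The $V_n$ are random potentials of zero mean that include static Hartree screening. We work in the resonant approximation, dropping terms of relative order $D/E_{10}$. Intersubband scattering and LO phonons are not treated; their rates \cite{Unuma} may be added to $\Gamma_c$ below.

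The intersubband polarization interacts with itself through
\begin{equation}
D_q=N_Sv(q)=\frac{N_Se^2}{\epsilon_0\kappa_0}\int\frac{dk_z}{2\pi}\,
\frac{\left|\int dz\,\zeta_0\zeta_1e^{ik_zz}\right|^2}{k_z^2+q^2}
=D\,(1-q\ell+\cdots),
\label{Dq}
\end{equation}
where $\zeta_n(z)$ are the subband wave functions and $\kappa_0$ is the dielectric constant. Note that $0\le D_q\le D$. With $d_{01}=\int dz\,(\int^z\zeta_0\zeta_1)^2$ and the dipole length $z_{01}$, one has $D=N_Se^2d_{01}/\epsilon_0\kappa_0$ and $\ell=z_{01}^2/2d_{01}$. We call a well \textit{thin} if $D_q$ can be replaced by $D$ at the relevant wave vectors.

Let $f=f(h_0)$ be the Fermi function of the disordered ground subband. A uniform field with matrix element $\phi$ induces an intersubband density matrix $\phi Xf$. The linearized Hartree equation for the operator $X$ is $(\nu-K)X=1$, where
\begin{equation}
KX=h_1X-Xh_0+v*n[X],\qquad n[X]({\bf r})=2\langle{\bf r}|Xf|{\bf r}\rangle ,
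\end{equation}
and $*$ denotes convolution. For $N$ electrons, define $(X|Y)=(2/N)\,{\rm Tr}\,X^\dagger Yf$. The operator $K$ is Hermitian in this product, because $f$ commutes with $h_0$ and the last term of $K$ contributes $N^{-1}\int n[X]^*\,v*n[Y]$. The absorption is proportional to the disorder average of
\begin{equation}
A(\nu)=-\frac1\pi\,{\rm Im}\,{\cal G}(\nu+i0),\qquad
{\cal G}=(1|G|1),\qquad G=(\nu-K)^{-1}.
\end{equation}

Now write $h_1=(1-\eta)h_0+U$, with $U=V_1-(1-\eta)V_0$, and introduce
\begin{equation}
g=(\nu+\eta h_0)^{-1},\qquad \bar g=(1|g),\qquad
R=Ug+u,\qquad u=v*(n[g]-N_S\bar g).
\end{equation}
Since $g$ commutes with $h_0$, direct substitution gives $(\nu-K)g=1-D\bar g-R$. Hence $G\,1=(g+GR)/(1-D\bar g)$. Using this relation on both sides of $(1|G|1)$, we get
\begin{equation}
{\cal G}=\frac{\bar g}{1-D\bar g}
+\frac{(\tilde g|R)+(\tilde R|G|R)}{(1-D\bar g)^2},
\label{exact}
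\end{equation}
where a tilde means $\nu\to\nu^*$. Equation (\ref{exact}) holds for each disorder configuration, at any disorder strength.

For parabolic bands it becomes
\begin{equation}
{\cal G}=\frac{1}{\nu-D}+\frac{(1|W)+(W|G|W)}{(\nu-D)^2},\qquad
W=V_1-V_0+v*(n-N_S),
\label{W}
\end{equation}
where $n({\bf r})$ is the static density. The same equation-of-motion step is familiar from the theory of spin resonance \cite{OA}. It shows that the plasmon is broadened only by $W$, the fluctuation of the local resonance energy.

In linear screening, $W_{\bf q}=V_{11}-V_{00}/S_c(q)$. Here $V_{nn}$ are the bare matrix elements, and
\begin{equation}
\frac{1}{S_c(q)}=\frac{1}{\epsilon(q)}+\left[1-\frac{1}{\epsilon(q)}\right]
\frac{F_{(00)(11)}(q)+F_{(01)(10)}(q)}{F_{(00)(00)}(q)} .
\label{Sc}
\end{equation}
The static dielectric function $\epsilon(q)$ and the Coulomb form factors $F_{(kl)(mn)}$ are those of Ref.~\cite{Unuma}. The term $F_{(01)(10)}$ is absent from the screening factor of that paper. It arises because density fluctuations modulate the local depolarization shift.

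We next expand in the disorder. In the clean system, $K$ maps $X=e^{i{\bf q}\cdot{\bf r}}x_{\bf k}$ to the same form, with
\begin{equation}
x_{\bf k}\to\Omega_{\bf kq}x_{\bf k}+D_q\langle x\rangle,\qquad
\Omega_{\bf kq}=\frac{|{\bf k+q}|^2}{2m_1}-E_k,\qquad E_k=\frac{k^2}{2m_0}.
\label{clean}
\end{equation}
With $g_k=1/(\nu+\eta E_k)$, the first term of Eq.~(\ref{exact}) has a plasmon pole at the root $\nu_0>0$ of $D\langle g\rangle=1$. Its weight is $Z=1/(D^2\langle g^2\rangle)$. For $\eta=0$, $\nu_0=D$ and $Z=1$.

Let one random source, such as the roughness height, have spectral density $P(q)$. Independent sources give additive rates. Per unit Fourier amplitude of the source, and to first order, $R=e^{i{\bf q}\cdot{\bf r}}w_k(q)$ with
\begin{equation}
w_k(q)=U_qg_k+2v(q)V_{0q}\int\frac{d^2k'}{(2\pi)^2}\,
\frac{(fg)_{\bf k'+q}-(fg)_{\bf k'}}{E_{\bf k'+q}-E_{\bf k'}} .
\end{equation}
For $\nu>0$, the corrections to $\bar g$ and the term $(\tilde g|R)$ are real, so they only shift the line. In the remaining term we may use the clean $G$, which is obtained by inverting the rank-one form (\ref{clean}). Matching the double pole to $Z/(\nu-\nu_0-\Sigma)$ gives, apart from the shift,
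\begin{equation}
\Sigma(\nu)=\frac{1}{\langle g^2\rangle}\int\frac{d^2q}{(2\pi)^2}\,P(q)
\left[\Pi_2+\frac{D_q\Pi_1^2}{1-D_q\Pi_0}\right],\qquad
\Pi_j=\left\langle\frac{w_k^{\,j}}{\nu-\Omega_{\bf kq}+i0}\right\rangle .
\label{Sigma}
\end{equation}
This is the complete second-order damping for any $D$, $\eta$, and temperature. Like the memory function of Ref.~\cite{UV}, it couples the uniform mode to excitations of finite wave vector.

\subsection{Damping channels}

The imaginary part of Eq.~(\ref{Sigma}) comes from the electron-hole continuum and from the zeros of $1-D_q\Pi_0$. We treat them in turn.

\subsubsection{Decay into electron-hole pairs}

Let $\Gamma_c$ be the continuum part of $-{\rm Im}\,\Sigma(\nu_0)$. It has a closed form for $\eta=0$ and $T=0$. Write $m=m_0$, and let $C(q)$ be the spectral density of $W$. The integrand of Eq.~(\ref{Sigma}) is then $C(q)/(\Pi_0^{-1}-D_q)$.

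The projection of the Fermi disk on ${\bf q}$ has a semicircular distribution. With $x=\nu-E_q$, this gives inside the continuum
\begin{equation}
\Pi_0^{-1}=\tfrac12\left[x+i\sqrt{4E_FE_q-x^2}\right],\qquad
|\Pi_0^{-1}-D_q|^2=E_FE_q-xD_q+D_q^2 .
\label{semi}
\end{equation}
At $\nu=D$ the continuum is parametrized by
\begin{equation}
q^2=k_F^2+k_1^2-2k_Fk_1\cos\theta,\qquad k_1^2=k_F^2+2mD,\qquad 0<\theta<\pi .
\end{equation}
Both the square root in Eq.~(\ref{semi}) and $dE_q/d\theta$ equal $k_Fk_1\sin\theta/m$. Using $\int d^2q/(2\pi)^2=(m/2\pi)\int dE_q$, we obtain
\begin{equation}
\Gamma_c=\frac{m}{\pi}\int_0^\pi d\theta\,
\frac{E_F(E_F+D)\sin^2\theta}{E_q(E_F+D_q)-D_q(D-D_q)}\;C(q).
\label{Gc}
\end{equation}
This holds for any disorder spectrum and any form factor. In a thin well it reduces to
\begin{equation}
\Gamma_c=\frac{m}{\pi}\int_0^\pi d\theta\,\frac{k_F^2\sin^2\theta}{q^2}\,C(q).
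\label{Gcthin}
\end{equation}
The denominator in Eq.~(\ref{Gc}) is positive and at most $E_q(E_F+D)$. Therefore Eq.~(\ref{Gcthin}) is a lower bound on $\Gamma_c$ for wells of finite thickness.

As $D\to0$, Eq.~(\ref{Gcthin}) tends to
\begin{equation}
\bar\Gamma=\frac{m}{2\pi}\int_0^\pi d\theta\,(1+\cos\theta)\,C(q),\qquad q=2k_F\sin\frac\theta2 .
\label{Gbar}
\end{equation}
By Eq.~(\ref{Sigma}), this limit is also $\pi\int d^2q\,(2\pi)^{-2}C(q)\langle\delta(\Omega_{\bf kq})\rangle$, the Fermi-sea average of Ando's intrasubband rate. Equation (\ref{av}) gives a Lorentzian of the same half-width when $D\gg\Gamma_{\rm op}$, since then $\Pi_A^{-1}\simeq\nu+i\langle\Gamma_{\rm op}\rangle$. The two theories thus agree in the range where both apply.

\subsubsection{Scattering into other plasmons}

We return to general $\eta$ and $T$. For small $q$,
\begin{equation}
\Pi_0=\langle g\rangle+\frac{q^2}{2m_1}\left[\langle g^2\rangle+2(1-\eta)\langle Eg^3\rangle\right]+\cdots .
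\end{equation}
Solving $D_q\Pi_0=1$ gives the plasmon dispersion
\begin{equation}
\nu_q=\nu_0-aq+\frac{q^2}{2M},\qquad a=ZD\ell,\qquad
\frac1p\equiv\frac{m_1}{M}=1+2(1-\eta)\frac{\langle Eg^3\rangle}{\langle g^2\rangle}.
\label{mass}
\end{equation}
The linear term produces a shallow minimum, known from numerical work \cite{Kushwaha}, of depth $E_{\rm dip}=Ma^2/2$. We assume $E_{\rm dip}\ll\nu_0$, so that higher terms in $q\ell$ do not affect $M$.

Near this pole, the integrand of Eq.~(\ref{Sigma}), including its prefactor, is $C_0/(\nu-\nu_q)$. Here
\begin{equation}
C_0=\lim_{q\to0}P(q)\,\frac{\langle gw\rangle^2}{\langle g^2\rangle^2},
\qquad\text{and we define}\qquad
\Gamma_p=\tfrac12MC_0 .
\label{Gp}
\end{equation}
For $\eta=0$, $C_0=C(0)$. For a rough interface of height $\Delta({\bf r})$, the bare potentials are $V_{nn}=F_{nn}\Delta$, with $F_{nn}$ the sensitivity of level $n$ to the interface position. Screening gives $V_0\to0$ and $V_1\to V_{11}-V_{00}$ as $q\to0$. Hence $C_0=(F_{11}-F_{00})^2P(0)$ for any $\eta$. That the excited level remains unscreened in this limit was stressed in Ref.~\cite{Vasko}.

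Put $\xi=\nu-\nu_0$. Summing over the positive roots of $\nu_q=\nu$, the plasmon part of $-{\rm Im}\,\Sigma$ is
\begin{equation}
\Gamma_p\times
\begin{cases}
1+\sqrt{E_{\rm dip}/(E_{\rm dip}+\xi)}, & \xi>0,\\
2\sqrt{E_{\rm dip}/(E_{\rm dip}+\xi)}, & -E_{\rm dip}<\xi<0,\\
0, & \xi<-E_{\rm dip}.
\end{cases}
\label{step}
\end{equation}
On the scale of $E_{\rm dip}$, this describes scattering onto the ring $q=2Ma$, analogous to two-magnon scattering in thin films \cite{AM}. On larger scales it is a step of height $\Gamma_p$ located at the resonance. Equation (\ref{av}) contains no such term.

\subsubsection{Sum rule for short-range scatterers}

Consider a thin well with $w_k=U_qg_k$, where $P(q)U_q^2=C$ is constant. For $\eta=0$ we may put $W$ in place of $U$, and the assumption is simply that $W$ has a flat spectrum. For $\eta\ne0$ it also means neglecting $u$, which is proportional to the screened potential $V_0$. The single-particle rate is then the constant $\Gamma_0=m_1C/2$. We show that, at any temperature,
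\begin{equation}
\Gamma_p=p\,\Gamma_0,\qquad \Gamma_c=(1-p)\,\Gamma_0 .
\label{sum}
\end{equation}

The first relation is Eq.~(\ref{Gp}). For the second, take $\nu>0$ and ${\bf q}$ along the $x$ axis. Set $\varepsilon=q^2/2m_1$, $e=k_x^2/2m_1$, and $\nu_k=\nu+\eta E_k$. Averaging $1/(\nu-\Omega_{\bf kq})$ over the sign of $k_x$ gives
\begin{equation}
\frac{\nu_k-\varepsilon}{(\nu_k-\varepsilon)^2-4\varepsilon e}
=\sum_\pm\frac{c_\pm}{\varepsilon_\pm-\varepsilon},\qquad
\varepsilon_\pm=\left(\sqrt{\nu_k+e}\pm\sqrt e\right)^2,\qquad
c_\pm=\frac12\left(1\pm\sqrt{\frac{e}{\nu_k+e}}\right).
\end{equation}
The $c_\pm$ are positive and sum to one. Consider functions of $({\bf k},\pm)$, with the Fermi-sea average weighted by $c_\pm$ as inner product. Let $B$ be multiplication by $\varepsilon_\pm>0$. The bracket in Eq.~(\ref{Sigma}) is then $U_q^2$ times
\begin{equation}
\big\langle g\big|\,(B'-\varepsilon+i0)^{-1}\,\big|g\big\rangle,\qquad
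B'=B-D\,|1\rangle\langle1| .
\end{equation}
The sign of $i0$ follows because the $\varepsilon_\pm$, and any isolated pole in $\varepsilon$, increase with $\nu$.

The $q$ integral in Eq.~(\ref{Sigma}) is $(m_1/2\pi)\int_0^\infty d\varepsilon$. Thus $-{\rm Im}\,\Sigma$ equals $\Gamma_0$ times the fraction of $\langle g^2\rangle$ carried by the positive spectrum of $B'$. A rank-one perturbation of this form has negative spectrum only if $D\langle1|B^{-1}|1\rangle>1$. But $\langle1|B^{-1}|1\rangle=\Pi_0(q=0)=\langle g\rangle$, so this happens only for $\nu<\nu_0$.

Consequently $-{\rm Im}\,\Sigma=\Gamma_0$ just above the resonance. By Eq.~(\ref{step}) with $E_{\rm dip}=0$, the same quantity is $\Gamma_c+\Gamma_p$. This proves Eq.~(\ref{sum}).

As a check, take $\eta=T=0$. Direct integration of Eq.~(\ref{Gcthin}) gives $\Gamma_c/\Gamma_0=k_F^2/k_1^2=E_F/(E_F+D)$, and Eq.~(\ref{mass}) gives $p=D/(E_F+D)$.

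\subsection{Lineshape and linewidth}

A golden-rule rate gives the linewidth only if it is nearly constant across the line. For $\Gamma_c+\Gamma_p\ll E_{\rm dip}$ this is so, and Eq.~(\ref{step}) gives a Lorentzian of half-width
\begin{equation}
\Gamma_c+2\Gamma_p .
\label{ring}
\end{equation}
Narrow GaAs wells are in the opposite limit, as shown in Section III\,D. The step then lies inside the line, and higher orders in $\Gamma_p$ are not small.

We identify the terms to be kept by power counting. This is an asymptotic argument of the kind usual in weak-disorder theory, and we do not give a rigorous error bound for it. It requires the width to be small compared with $\nu_0$, $\langle E\rangle$, and $1/M\Lambda^2$, where $\Lambda$ is the correlation length of the disorder.

Multiply the disorder by a small number $\lambda$, and consider $\nu-\nu_0\sim\lambda^2$. The only singular contributions come from slow plasmons, with $q\sim\lambda$. Pairs of small total wave vector lie a finite distance $\nu_0$ from the resonance. Pairs that can be on shell have finite $q$, and their sum over the Fermi sea is bounded, as in Eq.~(\ref{semi}).

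We therefore eliminate all states except the slow plasmons. This produces a series of disorder vertices, each local on the length scale $1/\lambda$. The mean of the $j$th vertex is of order $\lambda^j$, and vanishes for $j=1$. Its fluctuating part is averaged by a slow plasmon over an area $\lambda^{-2}$, which reduces it to order $\lambda^{j+1}$ and makes it Gaussian.

Up to logarithms, only two terms reach order $\lambda^2$. One is the mean of the second vertex, which is $-i\Gamma_c$ plus a real shift. The other is the fluctuation of the first vertex, which is a white noise $W_0$ of strength $C_0$. When $E_{\rm dip}$ is negligible, the line is thus the zero-momentum spectral function of
\begin{equation}
H=\nu_*-i\Gamma_c-\frac{\nabla^2}{2M}+W_0({\bf r}).
\label{Heff}
\end{equation}
All constant shifts are absorbed into $\nu_*$, here and below.

The one-particle problem in Eq.~(\ref{Heff}) was solved by Gu, Komorowski, and Ryzhik \cite{GKR}. For unit mass and two-dimensional white noise of strength $\bar R$, they showed that the averaged zero-momentum amplitude is
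\begin{equation}
\exp\left[\bar R\left(\frac{it}{2\pi}\ln t-\frac t4\right)\right]
\mathbb{E}\left[e^{i\bar RtY}\right],
\end{equation}
up to an energy shift. The real random variable $Y$ is the renormalized self-intersection local time of planar Brownian motion over unit time.

Their theorem covers an initial time interval. The Feynman--Kac formula gives the same expression at small imaginary times, where it is finite because $Y$ has exponential moments near zero \cite{LeGall}. Both sides are therefore analytic in a strip below the real axis, and the formula holds for all $t>0$.

In our case $\bar R=MC_0=2\Gamma_p$, and we obtain
\begin{equation}
A(\nu)=\frac Z\pi\,{\rm Re}\int_0^\infty dt\,
\exp\left[i(\nu-\nu_*)t-\Gamma t+\frac{i\Gamma_p}{\pi}\,t\ln\Gamma t\right]
\mathbb{E}\left[e^{2i\Gamma_ptY}\right],
\label{shape}
\end{equation}
\begin{equation}
\Gamma=\Gamma_c+\tfrac12\Gamma_p .
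\label{Gamma}
\end{equation}
The shape depends only on $\beta=\Gamma_p/2\Gamma$, which lies between 0 and 1. The peak height never exceeds $Z/\pi\Gamma$, the value for a Lorentzian of half-width $\Gamma$.

The full width can be expanded directly from Eq.~(\ref{Heff}). Measure energies in units of $\Gamma$, and put $x=(\nu-\nu_*)/\Gamma$, $\zeta=1-ix$, and $b=2\beta/\pi$. Write $\pi\Gamma A/Z={\rm Re}\,(\zeta+i\Sigma')^{-1}$. The Born term is $b\ln(-i\zeta)$, and its constant imaginary part is already included in $\Gamma$. The nested and crossed fourth-order diagrams add $ib^2\zeta^{-1}\ln\zeta$ and $-ib^2\kappa/\zeta$ to $\Sigma'$, where \cite{BBBG}
\begin{equation}
\kappa=\frac{1}{\pi^2}\int\frac{d^2k\,d^2q}{(1+k^2)(1+q^2)(1+|{\bf k+q}|^2)}
=4\int_0^\infty rK_0(r)^3\,dr=2.3439\ldots
\end{equation}
Therefore
\begin{equation}
\frac{\pi\Gamma A}{Z}={\rm Re}\left[\frac1\zeta-ib\,\frac{\ln\zeta}{\zeta^2}
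-b^2\,\frac{\ln^2\zeta-\ln\zeta+\kappa}{\zeta^3}+O(b^3)\right].
\end{equation}
The maximum is $1+b^2(\frac14-\kappa)$, at $x=-b/2$. Expanding about $x=\pm1$, the half-maximum points are
\begin{equation}
x_\pm=\pm1+\frac b2\ln2\pm b^2\left(\frac{3\kappa}{2}-\frac{\pi^2}{32}+\frac\pi8-\frac14\right).
\end{equation}
The expansion is invariant under $(x,b)\to(-x,-b)$, so the width is even in $b$. The half-widths $w_+$ and $w_-$ above and below the peak thus satisfy
\begin{equation}
w_++w_-=2\Gamma\left[1+1.36\,\beta^2+O(\beta^4)\right],\qquad
\frac{w_+-w_-}{w_++w_-}=\frac{1+\ln2}{\pi}\,\beta+O(\beta^3).
\label{fwhm}
\end{equation}

\section{Comparison with the single-particle theory}

Unless stated otherwise, we assume $E_{\rm dip}\ll\Gamma\ll\nu_0$, so that Eqs.~(\ref{shape})--(\ref{fwhm}) apply.

\subsection{Temperature and nonparabolicity dependence}

For short-range scatterers in a thin well, Eq.~(\ref{av}) predicts a Lorentzian of half-width $\Gamma_0$ for all $D$, $\eta$, and $T$. The sum rule gives instead
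\begin{equation}
\Gamma=\Gamma_0\left(1-\frac p2\right),\qquad \beta=\frac{p}{2-p}.
\label{short}
\end{equation}
In the limit of Eq.~(\ref{ring}), the half-width is $\Gamma_0(1+p)$. In neither case is the single-particle rate inherited unchanged.

The mass ratio $p$ follows from Eq.~(\ref{mass}). For parabolic bands at any temperature,
\begin{equation}
p=\frac{D}{D+2\langle E\rangle},
\end{equation}
where $2\langle E\rangle$ goes from $E_F$ at $T=0$ to $2k_BT$ in the classical limit. Heating therefore removes the asymmetry and raises $\Gamma$ toward $\Gamma_0$.

For nonparabolic bands at $T=0$, we have $\langle g^2\rangle=1/[\nu_0(\nu_0+\eta E_F)]$ and $\langle Eg^3\rangle=E_F/[2\nu_0(\nu_0+\eta E_F)^2]$. Hence
\begin{equation}
p=\frac{\nu_0+\eta E_F}{\nu_0+E_F},\qquad
\nu_0=\frac{\eta E_F}{e^{\eta E_F/D}-1}.
\end{equation}
The nonparabolic spread $\eta E_F$ does not add to the width, in agreement with Ref.~\cite{Zaluzny}. It does make the plasmon heavier, with $p>\eta$, and so it skews the line.

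\subsection{Correlation-length dependence}

Take $\eta=T=0$, a thin well, $S_c=1$, and Gaussian roughness,
\begin{equation}
P(q)=\pi\Delta^2\Lambda^2e^{-\sigma q^2},\qquad \sigma=\Lambda^2/4 .
\end{equation}
Define $\Gamma_0=m(F_{11}-F_{00})^2P(0)/2$. Then $\Gamma_p=p\Gamma_0$ and $\Gamma_c=J(\sigma)\Gamma_0$. Differentiating Eq.~(\ref{Gcthin}) removes its denominator, and gives
\begin{equation}
-\frac{dJ}{d\sigma}=2k_F^2\,e^{-\sigma(k_F^2+k_1^2)}\,
\frac{I_1(2\sigma k_Fk_1)}{2\sigma k_Fk_1},\qquad J(0)=1-p,
\label{J}
\end{equation}
where $I_n$ are modified Bessel functions. At $D=0$, Eq.~(\ref{Gbar}) gives $J=J_0=e^{-y}[I_0(y)+I_1(y)]$ with $y=2\sigma k_F^2$. Thus $\bar\Gamma=J_0\Gamma_0$.

For smooth roughness, $k_F\Lambda\gg1$, we have $\bar\Gamma=2\Gamma_0/(\sqrt\pi k_F\Lambda)$. Suppose also $p\ll1$, and let $s=(k_1-k_F)\Lambda/2\simeq D\Lambda/2v_F$, with $v_F$ the Fermi velocity. Inserting $I_1(y)\simeq e^y/\sqrt{2\pi y}$ in Eq.~(\ref{J}) and integrating from $\sigma$ to infinity, we find
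\begin{equation}
\frac{\Gamma_c}{\bar\Gamma}=e^{-s^2}-\sqrt\pi\,s\,{\rm erfc}\,s,\qquad
\frac{\Gamma_p}{\bar\Gamma}=2\sqrt\pi\,s,\qquad
\frac{\Gamma}{\bar\Gamma}=e^{-s^2}+\sqrt\pi\,s\,{\rm erf}\,s .
\label{smooth}
\end{equation}

First, the terms linear in $s$ cancel in $\Gamma$. A small depolarization shift therefore affects the asymmetry before it affects the width. Second, at $s=1$ the pair channel has fallen to $0.09\,\bar\Gamma$, while $\Gamma=1.86\,\bar\Gamma$. Third, for $s\gg1$ the width grows as $\Delta^2\Lambda^2$, whereas Eq.~(\ref{av}) gives $\Delta^2\Lambda$. The relative error of Eq.~(\ref{av}) is thus unbounded, even at weak disorder.

\subsection{Ratio of linewidth to transport broadening}

Reference \cite{Unuma} obtained the large ratio of linewidth to transport broadening numerically, for Gaussian roughness and small $D$. We now derive a bound that needs neither assumption.

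Take $\eta=T=0$. Let $P(q)$ be any positive mixture of Gaussians. This class includes exponential correlations and the self-affine spectra $(1+q^2\Lambda^2)^{-1-H}$. The transport broadening is \cite{Unuma}
\begin{equation}
\Gamma_{\rm tr}=\frac{mF_{00}^2}{\pi}\int_0^\pi d\theta\,(1-\cos\theta)\,\frac{P(q)}{\epsilon(q)^2},
\qquad q=2k_F\sin\frac\theta2 .
\end{equation}
Let $[\cdots]_{\rm tr}$ denote the average with weight $(1-\cos\theta)/\pi$, and let $F=\min_q|F_{11}-F_{00}/S_c(q)|$. Then
\begin{equation}
\frac{\Gamma}{\Gamma_{\rm tr}}\ \ge\
\frac{F^2}{2F_{00}^2}\;\frac{1-p/2}{[\epsilon^{-2}]_{\rm tr}},
\qquad p=\frac{D}{D+E_F}.
\label{bound}
\end{equation}

Since $\Gamma$ and $\Gamma_{\rm tr}$ are linear in $P$, it is enough to prove this for one Gaussian. By the remark after Eq.~(\ref{Gcthin}), which covers wells of finite thickness,
\begin{equation}
\Gamma\ge\tfrac12mF^2P(0)\left(Q-\frac p2\right),\qquad Q=J+p .
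\end{equation}
For $q\le2k_F$, $P$ decreases with $q$ while $\epsilon^{-2}$ increases. Chebyshev's integral inequality therefore gives
\begin{equation}
\Gamma_{\rm tr}\le mF_{00}^2P(0)\,[\epsilon^{-2}]_{\rm tr}\,J_{\rm tr},\qquad
J_{\rm tr}=e^{-y}[I_0(y)-I_1(y)] .
\end{equation}
It remains to show that $Q-p/2\ge(1-p/2)J_{\rm tr}$.

First, $Q=1$ at $\sigma=0$ for every $D$. The logarithmic derivative of the right side of Eq.~(\ref{J}) with respect to $k_1$ is $-2\sigma(k_1-k_FI_2/I_1)$, which is negative. Hence $Q$ increases with $D$, and $Q\ge J_0$.

Second, $p\le Q\le1$, and $(Q-p/2)/(1-p/2)$ is nonincreasing in $p$ at fixed $Q$. Therefore
\begin{equation}
\frac{Q-p/2}{1-p/2}\ge\frac{Q}{2-Q}\ge\frac{J_0}{2-J_0}.
\end{equation}

Finally, $I_0-I_1\le I_0-I_2=2I_1/y$ gives $J_0\ge(1+y)J_{\rm tr}$. Inserting $e^{-\sigma q^2}\ge1-\sigma q^2$ in Eq.~(\ref{Gbar}) gives $2-J_0\le1+y/2$. Together these imply $J_0/(2-J_0)\ge J_{\rm tr}$, which completes the proof.

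Every step is an equality for a flat spectrum in a thin well with constant $S_c$, so the bound is sharp. For infinite barriers, $F_{11}=4F_{00}$. With $S_c\simeq1$, the right side of Eq.~(\ref{bound}) is then at least $4.5\,(1-p/2)\,\epsilon(2k_F)^2$. Collective effects can lower this floor by at most a factor of two.

\subsection{Magnitudes in GaAs wells}

For infinite barriers and well width $L$, $d_{01}=5L/9\pi^2$ and $\ell=0.29L$. The ratio $D/E_F=4d_{01}/a_B$ is independent of density, where $a_B\simeq102$~\AA\ is the effective Bohr radius.

As an example, take $L=100$~\AA\ and $N_S=8\times10^{11}$~cm$^{-2}$, as in the alloy series of Campman \textit{et al.} \cite{Campman}. The formulas above give $E_F\simeq29$~meV, $D\simeq6$~meV, $p\simeq0.18$, and $E_{\rm dip}\simeq0.03$~meV. For this structure, Ref.~\cite{Unuma} finds a full width of about $2.6$~meV from roughness and LO phonons. The depolarization shift is thus more than twice the full width, and the ordering $E_{\rm dip}\ll\Gamma\ll D$ is roughly satisfied. Since $k_F\ell\simeq0.6$, Eq.~(\ref{Gc}) should be used for $\Gamma_c$ rather than its thin-well form.

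The corrections to the width are of relative order $p$, and the expected asymmetry is a few percent. This helps explain why the single-particle formula describes such samples outside its stated range. Larger deviations are predicted for wider wells, for strongly nonparabolic materials, and for smooth interfaces with $\Lambda\gtrsim v_F/D$. We have not fitted measured lineshapes.

\section{Summary}

We have derived the damping of the intersubband plasmon by static disorder, without assuming that the depolarization shift or the nonparabolic spread is smaller than the linewidth. Within resonant Hartree theory, Eq.~(\ref{exact}) is exact. The rates (\ref{Gc}) and (\ref{Gp}) and the sum rule (\ref{sum}) are exact to second order in the disorder, under their stated conditions. The lineshape (\ref{shape}) follows from weak-disorder power counting and a known one-particle solution.

The plasmon decays into electron-hole pairs and also scatters into other plasmons. In narrow wells the second process counts with half its rate and skews the line toward high energies. For short-range scatterers in a thin well, $\Gamma$ is the single-particle rate multiplied by $1-M/2m_1$. For smooth roughness, plasmon scattering dominates and changes the dependence on correlation length from linear to quadratic.

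The greater sensitivity of the linewidth than of the mobility to roughness survives at any depolarization shift, and Eq.~(\ref{bound}) gives its least possible value. Exchange and correlation, antiresonant terms, and collective corrections to LO phonon scattering remain outside this treatment.

\end{document}
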